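\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The Exact Power of Accuracy Tests for Forecast Combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frazier, Covey, Martin and Poskitt (2023) trace the forecast combination puzzle to the standard test of predictive accuracy, which they find unable to detect benchmark weights closer than $T^{-1/4}$ to the optimal ones. We derive the asymptotic power function of this test. A single formula is accurate uniformly over all benchmarks, and allows for dependent data, estimated constituent models, non-smooth losses, weights on the boundary and unbalanced sample splits. When the variance is estimated from the loss differences, the detection boundary is $T^{-1/2}$; the $T^{-1/4}$ boundary arises when the normalizer does not vanish. The size of the test does not tend to zero, and first-step estimation can push it arbitrarily close to one. The test is, however, inefficient. In the leading case, every test that requires the estimated weights to win out of sample has Hodges--Lehmann efficiency at most $1/9$ relative to the score test, whatever the split, and this bound is attained. With recursive re-estimation the efficiency remains below $1/2$.
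\end{abstract}

\section{Introduction}

Forecasts have been combined routinely since Bates and Granger (1969). A persistent finding is that weights chosen to optimize accuracy struggle to beat a simple average (Stock and Watson, 2004). This `forecast combination puzzle' is usually put down to the noise in the estimated weights (Smith and Wallis, 2009; Claeskens et al., 2016).

Building on Zischke et al.\ (2022), Frazier, Covey, Martin and Poskitt (2023, hereafter FCMP) recast the puzzle as a question about tests. The constituent models are estimated first and the weights second, and the result is compared out of sample with a benchmark by the test of Diebold and Mariano (1995). Let the benchmark lie at a distance of order $T^{-\xi}$ from the optimal weight, where $T$ is the sample size. Theorem 4.1 of FCMP states that the rejection probability tends to one if $\xi<1/4$, tends to zero if $\xi>1/4$, and depends on the constant of proportionality if $\xi=1/4$. FCMP also propose a test with simulated critical values, and leave open whether it is the most powerful one.

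We replace this trichotomy by the power function itself, with an error that vanishes uniformly over the benchmark (Theorem \ref{thm:power}). Three conclusions follow.

First, the detection boundary is $T^{-1/2}$ (Theorem \ref{thm:rate}). The proof in FCMP studies the numerator of the test statistic, and so applies when the variance estimate stays away from zero. For such normalizers we recover their boundary and find its exact constant. The usual variance estimate, however, is computed from the loss differences and shrinks with them. For that statistic the conclusions of FCMP for $\xi\ge1/4$ do not hold.

Second, the size of the test is governed by the first step (Theorem \ref{thm:size}). If that step has no first-order effect on the weights, the test is conservative. Otherwise it typically over-rejects at small nominal levels, and its size can be arbitrarily close to one, even for equal weights under squared error.

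Third, the test is inefficient, and so is the one proposed by FCMP, which answers their question in the negative (Theorem \ref{thm:eff}). In the leading case a score test does as well, at high power, with one ninth of the data. Recursive estimation narrows this gap but does not close it (Theorem \ref{thm:rec}).

The closest earlier results concern problems without a first step. For nested models, McCracken (2007) obtains the non-normal null limit of the studentized statistic. For nested regressions, Clark and McCracken (2015) and Hansen and Timmermann (2015) treat root-$T$ local alternatives, and Inoue and Kilian (2005) point out the power lost by out-of-sample testing. Our local limits reduce to limits of this type when the weights are interior and the first step is absent. Strieder and Drton (2022) study the local power of the split likelihood ratio test and the choice of split. Takatsu and Kuchibhotla (2025) prove validity and adaptive rates for confidence sets based on split-sample loss differences, in constrained and non-smooth problems. Thus the root-$T$ rate and the conservativeness are to be expected when there is no first step. To our knowledge, the uniform power formula, the characterization of size under two-step estimation and the sharp efficiency bound are new.

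Throughout, $\|x\|_A^2=x'Ax$, $\Phi$ is the standard normal distribution function, $\Rightarrow$ denotes convergence in distribution, and $C$ is a constant that may change from line to line.

\section{A Simple Motivating Example}\label{sec:ex}

Consider two point forecasts $f_{1t}(\gamma_1)$ and $f_{2t}(\gamma_2)$, each fitted by least squares, with squared errors $\ell_{1t}$ and $\ell_{2t}$. This covers the squared-error design that FCMP take from Smith and Wallis (2009). With weight $\eta$ on the first forecast, the loss is
\[
\ell_t(\eta,\gamma)=\eta\ell_{1t}(\gamma_1)+(1-\eta)\ell_{2t}(\gamma_2)-\eta(1-\eta)(f_{1t}-f_{2t})^2 .
\]
At $\eta=1/2$ its derivative in $\eta$ is $\ell_{1t}-\ell_{2t}$. The expectation of this derivative is stationary in $\gamma$ at the pseudo-true values, provided these are interior. Near equal weights, therefore, estimating the two models has no first-order effect on the estimated weight. The same holds for linear pools under any kernel score, such as the continuous ranked probability score, since the loss then has the same form (Kr\"uger, 2024).

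Let $c$ be the ratio of in-sample to out-of-sample observations. Let $h$ be the distance from $1/2$ to the optimal weight, measured in standard deviations of the estimated weight. By Corollary \ref{cor:local} below, the standard test with critical value $z$ has limiting power
\[
\E\,\Phi\left(\frac{\sgn(h+Z)\,(h-Z)}{2\sqrt c}-z\right),\qquad Z\sim N(0,1).
\]
For an even split and a nominal level of 5\%, this is about $0.025$ at $h=0$. At $h=1.98$, where the full-sample score test has power $0.80$, it is about $0.26$. The test has the usual rate but makes poor use of the data.\footnote{FCMP report null rejection frequencies near zero in such designs. That is what a non-vanishing normalizer would produce; see Theorem \ref{thm:rate}(iii). We have not tried to reproduce their simulations.}

\section{Measuring the Accuracy of Two-Step Combinations}

\subsection{Defining the Combinations and the Test}

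The sample consists of $R$ training periods followed by $P$ evaluation periods. Put $T=R+P$ and $n=\min(R,P)$, and let $n\to\infty$. The constituent models have parameters $\gamma$. The weights $\eta$ range over a polytope $\cE\subset\mathbb R^k$, such as a box, or a simplex written in its free coordinates. For $\theta=(\eta,\gamma)$, let $\ell_t(\theta)$ be the loss of the combined point or distributional forecast in period $t$. Its mean $\cL(\theta)$ is the same in every period, and $L_R$ and $L_P$ denote its averages over the two subsamples.

The first step gives an estimate $\tilde\gamma$ of $\gamma^\star$ from the training sample. The second step gives a minimizer $\tilde\eta$ of $L_R(\cdot,\tilde\gamma)$ over $\cE$. Let $\eta^\star$ minimize $\cL(\cdot,\gamma^\star)$, and put $\theta^\star=(\eta^\star,\gamma^\star)$. A benchmark is a non-random $\eta^b=\eta^\star+\delta\in\cE$, which may depend on $T$. Its excess loss is
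\[
G_T=\cL(\eta^b,\gamma^\star)-\cL(\eta^\star,\gamma^\star)\ge0,
\]
and the null hypothesis of no inferior accuracy is $G_T=0$.

As in FCMP, the estimates are held fixed over the evaluation period. Let $\Delta_P$ be the mean of $d_t=\ell_t(\eta^b,\tilde\gamma)-\ell_t(\tilde\eta,\tilde\gamma)$ over that period, and let $\hat\Omega$ be an estimate of the long-run variance of $d_t$. The standard test uses $D_P=\sqrt P\Delta_P/\hat\Omega^{1/2}$, with rejection region
\[
W_P(\alpha)=\{\sqrt P\,\Delta_P>z\,\hat\Omega^{1/2}\},\qquad z=\Phi^{-1}(1-\alpha),\quad 0<\alpha\le1/2 .
\]
For $\alpha=1/2$ this is simply the event that the estimated weights beat the benchmark.

\subsection{Three Sources of Noise}

Let $s_t(\theta)$ be the gradient of $\ell_t$ in $\eta$, with subsample averages $\bar s_R$ and $\bar s_P$. Put $g=\E s_t(\theta^\star)$. Let $J$ and $M$ be the derivatives of $\E s_t(\theta)$ in $\eta$ and $\gamma$ at $\theta^\star$, and let $\Sigma$ be the long-run variance of $s_t(\theta^\star)$. Define
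\[
X_{1T}=\sqrt R\{\bar s_R(\theta^\star)-g\},\qquad Y_T=\sqrt R\,M(\tilde\gamma-\gamma^\star),\qquad X_{2T}=\sqrt P\{\bar s_P(\theta^\star)-g\}.
\]
These are the training noise, the first-step noise and the evaluation noise. Their joint limit is $(X_1,Y,X_2)$, where $X_2\sim N(0,\Sigma)$ is independent of $(X_1,Y)$. In Section \ref{sec:ex} we had $M=0$, and hence $Y=0$.

We call the weights \emph{interior} if $\eta^\star$ stays bounded away from the boundary of $\cE$. In that case $g=0$. The regularity conditions are collected in Appendix \ref{app:ass}.

\section{The Power of the Standard Test}

\subsection{A General Formula}

Define
\[
\Pi(a)=\operatorname*{argmin}_{\eta\in\cE}\Big\{a'(\eta-\eta^\star)+\tfrac12\|\eta-\eta^\star\|_J^2\Big\},\qquad U=\eta^b-\Pi\big(g+R^{-1/2}(X_1+Y)\big),
\]
and
\begin{equation}\label{eq:beta}
\beta_T(\eta^b)=\E\left[1\{U\ne0\}\,\Phi\left(\sqrt P\;\frac{U'\{g+R^{-1/2}Y+J(\delta-U/2)\}}{\|U\|_\Sigma}-z\right)\right].
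\end{equation}

\begin{theorem}\label{thm:power}
Under Assumptions \ref{a:space}--\ref{a:split},
\[
\sup_{\eta^b\in\cE}\big|\Pr\{W_P(\alpha)\}-\beta_T(\eta^b)\big|\to0 .
\]
\end{theorem}

No rate is imposed on $\delta$, and the law of the data may change with $T$. The optimal weight may lie on or near the boundary, the constraints may bind ($g\neq0$), and $\tilde\eta$ may equal $\eta^b$ with positive probability. For interior weights the formula simplifies.

\begin{corollary}\label{cor:local}
Let Assumptions \ref{a:space}--\ref{a:clt} hold with interior weights, $R/P\to c\in(0,\infty)$ and $\sqrt R\,\delta\to h$. Put
\[
p=Jh+Y+X_1,\qquad q=Jh+Y-X_1+2\sqrt c\,X_2 .
\]
Then $2R\Delta_P\Rightarrow p'J^{-1}q$ and $D_P\Rightarrow p'J^{-1}q/(2\sqrt c\,\|J^{-1}p\|_\Sigma)$. Moreover,
\begin{equation}\label{eq:local}
\Pr\{W_P(\alpha)\}\to\E\,\Phi\left(\frac{\|Jh+Y\|^2_{J^{-1}}-\|X_1\|^2_{J^{-1}}}{2\sqrt c\,\|J^{-1}p\|_\Sigma}-z\right).
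\end{equation}
\end{corollary}

The numerator in \eqref{eq:local} compares two costs. The benchmark pays for its distance from the weight that is best for the \emph{fitted} models, which reflects both $h$ and $Y$. The estimated weight pays for the training noise $X_1$.

\begin{remark}
Assumption \ref{a:split} holds whenever $P=O(R)$, and so in particular under the condition $R/P\to c\in(0,\infty)$ of FCMP. It also allows $P/R\to\infty$ in two broad cases. It cannot be dropped altogether, as the example in Remark \ref{rem:split} shows.
\end{remark}

\subsection{The Detection Boundary}

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{a:space}--\ref{a:exp} hold.

\noindent(i) Under Assumption \ref{a:var}, if $nG_T\to\infty$ then $\Pr\{W_P(\alpha)\}\to1$, whatever the behavior of $R/P$.

\noindent(ii) Under Assumptions \ref{a:var} and \ref{a:clt}, if $g=0$, $P=O(R)$ and $nG_T=O(1)$, then $\limsup\Pr\{W_P(\alpha)\}<1$. If the weights are interior, then also $\liminf\Pr\{W_P(\alpha)\}>0$.

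\noindent(iii) Suppose instead that $\hat\Omega\to_p\omega\in(0,\infty)$ and $P=o(R^2)$. Then $\Pr\{W_P(\alpha)\}\to1$ if $\liminf\sqrt P\,G_T>z\sqrt\omega$, and $\Pr\{W_P(\alpha)\}\to0$ if $\limsup\sqrt P\,G_T<z\sqrt\omega$.
\end{theorem}

Take interior weights, $R/P\to c\in(0,\infty)$ and $\delta=\bar\delta\,T^{-\xi}$ with $\bar\delta\ne0$. By parts (i) and (ii), the power tends to one for every $\xi<1/2$, and stays away from both zero and one for every $\xi\ge1/2$. Part (iii) gives the trichotomy of FCMP and settles its middle case: at $\xi=1/4$ the limiting power jumps from zero to one as $\|\bar\delta\|_J^2$ crosses $2z\sqrt{(1+c)\omega}$.

\begin{remark}
The condition $g=0$ is needed in part (ii). If $\cE=[0,1]$, $\eta^\star=0$ and $g>0$ is fixed, then \eqref{eq:beta} tends to one for every sequence $\delta>0$, however small.
\end{remark}

\subsection{The Size of the Test}

\begin{theorem}\label{thm:size}
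Let $\eta^b=\eta^\star$, and let Assumptions \ref{a:space}--\ref{a:split} hold.

\noindent(i) If $Y=0$, then $\limsup\Pr\{W_P(\alpha)\}\le\alpha$.

\noindent(ii) Let the weights be interior and $R/P\to c\in(0,\infty)$. The limiting size is at most $\alpha$ for every $\alpha\in(0,1/2]$ if and only if $\|Y\|_{J^{-1}}\le\|X_1\|_{J^{-1}}$ almost surely. If this fails, the ratio of the limiting size to $\alpha$ diverges as $\alpha\to0$.

\noindent(iii) Fix $\alpha$, $c\in(0,\infty)$ and $\epsilon>0$. There is a design with three forecasts, squared-error loss, a least-squares first step and bounded i.i.d.\ data in which equal weights are optimal, yet are rejected with limiting probability above $1-\epsilon$.
\end{theorem}

When $(X_1,Y)$ is Gaussian, the condition in (ii) fails unless $Y$ is a function of $X_1$. The reason for the over-rejection is that the estimated weights partly undo the first-step error, while the benchmark cannot. The test detects this gain, although it is no evidence against the optimality of $\eta^b$ at $\gamma^\star$.

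\subsection{The Cost of Testing Out of Sample}

Consider the setting of Corollary \ref{cor:local}, with $(X_1,Y)$ centered Gaussian and $\Var(X_1)=\Sigma$. Put $V=\Var(X_1+Y)$. The \emph{score test} uses all $T$ observations, both to estimate $\gamma$ and to form $\bar s_T$. It rejects when
\[
T\,\|\bar s_T(\eta^b,\tilde\gamma_T)\|^2_{\hat V^{-1}}
\]
exceeds the $1-\alpha$ quantile of $\chi^2_k$, where $\hat V\to_pV$. We take Assumptions \ref{a:exp} and \ref{a:clt} to hold also with the full sample in place of the training sample. The score test is classical (Newey and McFadden, 1994), and it has limiting size $\alpha$ whatever $M$ may be.\footnote{For i.i.d.\ data with an unrestricted law it is the efficient test in the sense of Choi, Hall and Schick (1996). We do not use this fact. For inference on weights at the boundary of the simplex, see Canen and Song (2025).}

Fix $h\ne0$ and let $\sqrt R\,\delta\to\lambda h$. Write $\beta(\lambda)$ for the upper limit of the power of a given test, and $\beta^{\rm sc}(\lambda)$ for the limiting power of the score test. In the spirit of Hodges and Lehmann (1956), the \emph{efficiency} of the test is
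\[
\limsup_{\lambda\to\infty}\frac{\log\{1-\beta(\lambda)\}}{\log\{1-\beta^{\rm sc}(\lambda)\}} .
\]
To leading order, the denominator is proportional to the number of observations used. Hence a test of efficiency $e$ is beaten, for large $\lambda$, by the score test applied to any fraction of the sample greater than $e$.

\begin{theorem}\label{thm:eff}
In this setting put $\Xi=\Var(Y-X_1)+4c\Sigma$ and
\[
e^\star=\frac{c}{1+c}\,\min\left\{1,\frac{\|Jh\|^2_{\Xi^{-1}}}{\|Jh\|^2_{V^{-1}}}\right\}<1 .
\]
(i) Every test that rejects only when $\Delta_P>0$ has efficiency at most $e^\star$.

\noindent(ii) If $k=1$, the standard test has efficiency exactly $e^\star$.

\noindent(iii) If $M=0$, then for every $k$, $J$, $\Sigma$ and $h$,
\[
e^\star=\frac{c}{(1+c)(1+4c)}\le\frac19,
\]
with equality if and only if $c=1/2$.
\end{theorem}

Part (i) covers the standard test and the informal comparison of average losses. It also covers the test in Section 4.2 of FCMP, whose simulated critical value is non-negative. In the example of Section \ref{sec:ex}, an even split gives efficiency $1/10$. The best split uses one third of the sample for training and gives $1/9$.

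\begin{remark}
A region of vanishing power does appear when many forecasts are combined. Let $Y=0$, let $J$ be proportional to $\Sigma$, and put $\mu=\Sigma^{-1/2}Jh$. Then $p'\Sigma^{-1}q$ has mean $\|\mu\|^2-k$ and variance $2k+4c(\|\mu\|^2+k)$. By Chebyshev's inequality, the limiting probability that $\Delta_P>0$ is at most $(8+24c)/k$ whenever $\|\mu\|^2\le k/2$. In contrast, the limiting power of the score test tends to one as $k\to\infty$ as soon as $\|\mu\|^2/\sqrt k\to\infty$.
\end{remark}

\subsection{Revisiting West (1996) for Recursive Estimation}

Suppose now that the forecast for period $t$ uses the two-step estimate $\tilde\theta_{t-1}$ based on all earlier periods, as in West (1996). Put $v_t=\eta^b-\tilde\eta_{t-1}$, and define $d_t$ and $\Delta_P$ with these estimates. Assumption \ref{a:rec} defines Brownian motions $B_X$ and $B_Y$, which play the roles of the score noise and the first-step noise, and a constant $\kappa$, which reflects serial correlation.

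\begin{theorem}\label{thm:rec}
Let Assumption \ref{a:rec} hold, with $R/T\to r\in(0,1)$ and $\sqrt T\delta\to h$. Put $w(\tau)=h+J^{-1}\{B_X(\tau)+B_Y(\tau)\}/\tau$. Then
\[
P\Delta_P\Rightarrow\mathcal D=\int_r^1w'\,dB_X+\int_r^1w'\{B_Y/\tau+J(h-w/2)\}\,d\tau+\kappa\log(1/r).
\]
(i) If $P\hat\Omega=\sum_{t=R+1}^T\|v_t\|_\Sigma^2+o_p(1)$, then $D_P\Rightarrow\mathcal D/(\int_r^1\|w\|_\Sigma^2\,d\tau)^{1/2}$. The probability that this limit exceeds $z$ tends to one as $\|h\|\to\infty$.

\noindent(ii) If $M=0$, every test that rejects only when $\Delta_P>0$ has efficiency at most $(1-\sqrt r)/2$.
\end{theorem}

Part (ii) rests on writing $\mathcal D$ as a difference of two quadratic forms, a representation due to Hansen and Timmermann (2015) for linear regressions.

\section{Conclusion}

The standard test detects suboptimal weights at the parametric rate. Its weakness lies in the constant: in the leading case it gives up at least eight ninths of the information in the sample. This loss arises even when the constituent models are known, so two-step estimation is not its cause. What two-step estimation can do is invalidate the test. To decide whether equal weights are optimal, the score test avoids both problems. None of this affects the separate finding of FCMP that one-step estimation can reach a lower population loss.

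Our results have limits. The number of forecasts is fixed, and the power formula is for non-random benchmarks. The recursive scheme is treated only for smooth losses and interior weights, and rolling windows are not treated.

\appendix
\section{Assumptions and Proofs}

\subsection{Assumptions and Discussion}\label{app:ass}

In Assumptions \ref{a:space}--\ref{a:split}, the law of the data, $\cL$, $\theta^\star$, $g$ and $\cE$ may depend on $T$. The dimensions and the matrices $J$, $M$ and $\Sigma$ are fixed; for a changing law these matrices are limits. We write $v=\eta^b-\tilde\eta$ and $\tilde\theta=(\tilde\eta,\tilde\gamma)$.

\begin{assumption}\label{a:space}
The set $\cE$ is a non-empty polytope. Its diameter and the number of linear inequalities defining it are bounded in $T$.
\end{assumption}

\begin{assumption}\label{a:cons}
For $m=R$ and $m=P$, $\sup_{\eta\in\cE}|L_m(\eta,\tilde\gamma)-\cL(\eta,\gamma^\star)|=o_p(1)$. For every $\epsilon>0$, $\liminf_T\inf\{G_T:\eta^b\in\cE,\ \|\delta\|\ge\epsilon\}>0$.
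\end{assumption}

\begin{assumption}\label{a:exp}
(i) For all $\eta$ and $\eta+u$ in $\cE$, $\ell_t(\eta+u,\gamma)-\ell_t(\eta,\gamma)=\int_0^1u's_t(\eta+\tau u,\gamma)\,d\tau$.

\noindent(ii) The matrix $J$ is symmetric positive definite, $g'(\eta-\eta^\star)\ge0$ on $\cE$, and $G_T=g'\delta+\frac12\|\delta\|_J^2+o(\|\delta\|^2)$ whenever $\delta\to0$.

\noindent(iii) The sequences $X_{1T}$, $X_{2T}$ and $\sqrt R(\tilde\gamma-\gamma^\star)$ are $O_p(1)$.

\noindent(iv) For $m=R$ and $m=P$, and every $\epsilon_T\to0$,
\[
\sup_{\|\theta-\theta^\star\|\le\epsilon_T}\frac{\|\bar s_m(\theta)-\bar s_m(\theta^\star)-J(\eta-\eta^\star)-M(\gamma-\gamma^\star)\|}{m^{-1/2}+\|\theta-\theta^\star\|}=o_p(1).
\]
\end{assumption}

Condition (iv) follows from the mean value theorem when the sample Hessians converge uniformly near $\theta^\star$ to a continuous limit, as in the arguments of FCMP and Andrews (1999). It also follows from differentiability of $\E s_t(\theta)$ and stochastic equicontinuity, as in Pakes and Pollard (1989). This second route admits non-smooth losses such as the quantile loss.

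\begin{assumption}\label{a:var}
The matrix $\Sigma$ is positive definite, and for every sequence of benchmarks
\[
\big|\hat\Omega^{1/2}-\|v\|_\Sigma\big|\le\|v\|\;o_p(1+\sqrt n\|\delta\|).
\]
\end{assumption}

Lemma \ref{l:hac} verifies this for the usual variance estimators.

\begin{assumption}\label{a:clt}
$(X_{1T},Y_T,X_{2T})\Rightarrow(X_1,Y,X_2)$, where $X_2\sim N(0,\Sigma)$ is independent of $(X_1,Y)$, and $X_1+Y$ has a Lebesgue density.
\end{assumption}

\begin{assumption}\label{a:split}
At least one of the following holds: (a) $P=O(R)$; (b) $(X_1,Y)$ has a Lebesgue density; (c) $Y=0$ and the weights are interior.
\end{assumption}

\begin{remark}\label{rem:split}
Theorem \ref{thm:power} can fail without Assumption \ref{a:split}. Let $y_t$ and $x_t$ be independent random signs. Forecast $y_t$ by $\eta x_t+(1-\eta)\gamma$ under squared error, with $\cE=[0,1]$ and $\tilde\gamma$ the training mean of $y_t$. Then $\eta^\star=g=M=0$ and $\E s_t(0,\gamma)=-2\gamma^2$. Take $P=R^3$ and $\eta^b=1/P$. On $\{\tilde\eta=0\}$ we have $\Delta_P=\delta\{-2\tilde\gamma^2+O_p(P^{-1/2})\}$, and on its complement $R\Delta_P=-R\tilde\eta^2+o_p(1)$. Hence $\Pr(\Delta_P>0)\to0$. Formula \eqref{eq:beta}, however, tends to $\alpha/2$.
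\end{remark}

The last assumption is used only for the recursive scheme.

\begin{assumption}\label{a:rec}
The data are stationary and ergodic with a fixed law and natural filtration $\mathcal F_t$. The weights are interior, Assumption \ref{a:exp}(i) holds, and $J$ and $\Sigma$ are positive definite. Let the $\mathcal F_t$-measurable vector $\varphi_t(\theta)$ stack $s_t(\theta)$ and the first-step moment function $\varphi^\gamma_t(\gamma)$.

\noindent(i) On a neighborhood of $\theta^\star$, $\varphi_t$ is continuously differentiable with $\E\sup_\theta\|\nabla\varphi_t(\theta)\|^2<\infty$. The matrix $H=\E\nabla\varphi_t(\theta^\star)$ is non-singular.

\noindent(ii) The vector $\varphi_t(\theta^\star)$ is square integrable with mean zero, and $\sum_{j\ge1}\|\E\{\varphi_j(\theta^\star)\mid\mathcal F_0\}\|_{L^2}<\infty$.

\noindent(iii) Almost surely, $\tilde\theta_t\to\theta^\star$ and $\sum_{i\le t}\varphi_i(\tilde\theta_t)=0$ for all large $t$.
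\end{assumption}

Under this assumption put $H_\gamma=\E\nabla\varphi_t^\gamma(\gamma^\star)$ and $\psi_t=s_t(\theta^\star)-MH_\gamma^{-1}\varphi^\gamma_t(\gamma^\star)$. Then $(B_X,B_Y)$ is the Brownian limit of the normalized partial sums of $s_t(\theta^\star)$ and $\psi_t-s_t(\theta^\star)$, and $\kappa=\sum_{j\ge1}\E\{\psi_0'J^{-1}s_j(\theta^\star)\}$.

The main proofs use the following lemmas, which are proved in Appendix \ref{app:B}. The first is an exact representation: the approximation error sits \emph{inside} $\Pi$, so the atoms of $\tilde\eta$ on the boundary are preserved.

\begin{lemma}\label{l:rep}
Let Assumptions \ref{a:space}--\ref{a:exp} hold.

\noindent(i) For every $a$, $\|\Pi(g+a)-\eta^\star\|\le C\|a\|$ and $0\le g'\{\Pi(g+a)-\eta^\star\}\le C\|a\|^2$.

\noindent(ii) There are vectors $\hat a_T=X_{1T}+Y_T+o_p(1)$ such that $\tilde\eta=\Pi(g+R^{-1/2}\hat a_T)$. In particular, $\|v\|\le\|\delta\|+O_p(R^{-1/2})$.
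\end{lemma}

\begin{lemma}\label{l:diff}
Let Assumptions \ref{a:space}--\ref{a:exp} hold.

\noindent(i) For every $\epsilon_T\to0$, uniformly over $\|\delta\|\le\epsilon_T$,
\[
\Delta_P=v'\big\{g+R^{-1/2}Y_T+P^{-1/2}X_{2T}+J(\delta-v/2)+o_p(n^{-1/2}+\|\delta\|)\big\}.
\]
(ii) For large $T$, $\|\delta\|^2\le CG_T$ on $\cE$. Uniformly over $\eta^b\in\cE$,
\[
\Delta_P=G_T\{1+o_p(1)\}+O_p\big(n^{-1}+\sqrt{G_T/n}\big).
\]
\end{lemma}

The next lemma gives a uniformity class in the sense of Billingsley and Tops{\o}e (1967).

\begin{lemma}\label{l:unif}
Let $\mathcal A$ be the class of subsets of a Euclidean space that are determined by the signs of at most $N$ polynomials of degree at most four, with $N$ fixed. If $\xi_T\Rightarrow\xi$ and $\xi$ has a density, then $\sup_{A\in\mathcal A}|\Pr(\xi_T\in A)-\Pr(\xi\in A)|\to0$.
\end{lemma}

\begin{lemma}\label{l:ld}
Let $(p,q)$ be Gaussian with mean $\lambda(\mu_p,\mu_q)$ and a fixed non-singular covariance matrix, whose diagonal blocks are $V_p$ and $V_q$. For every real $b$,
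\[
\limsup_{\lambda\to\infty}\,-2\lambda^{-2}\log\Pr(p'J^{-1}q<b)\le\min\big\{\|\mu_p\|^2_{V_p^{-1}},\|\mu_q\|^2_{V_q^{-1}}\big\}.
\]
\end{lemma}

\begin{lemma}\label{l:hac}
Let Assumptions \ref{a:space}--\ref{a:exp} hold, and let $\hat\Omega=P^{-1}\sum_{i,j}K_{ij}(d_i-\Delta_P)(d_j-\Delta_P)$, where the non-random matrix $K$ is positive semi-definite. Suppose that the same estimator applied to $s_t(\theta^\star)$ converges in probability to a positive definite $\Sigma$. Suppose also that, for some $a\in(0,2]$, $\|K\|_{\rm op}=o(n^{a/2})$ and, for all $t$,
\[
\E\sup_{\|\theta-\theta^\star\|\le\rho}\|s_t(\theta)-s_t(\theta^\star)\|^2\le C\rho^a,\qquad 0<\rho\le1+\operatorname{diam}\cE .
\]
Then Assumption \ref{a:var} holds.
\end{lemma}

For the Bartlett and quadratic spectral kernels, $\|K\|_{\rm op}$ is at most of the order of the bandwidth. Lipschitz scores give $a=2$, and the quantile loss typically gives $a=1$.

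\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Fix an arbitrary sequence of benchmarks. It suffices to show that every subsequence has a further subsequence along which the difference vanishes. We may thus assume that $\sqrt n\|\delta\|$ either diverges or is bounded, and that $n/R$ and $n/P$ converge. For $a,b\in\mathbb R^k$ define
\[
v(a)=\eta^b-\Pi(g+R^{-1/2}a),\qquad F(a,b)=v(a)'\{g+n^{-1/2}b+J(\delta-v(a)/2)\},
\]
and let $A_T=\{(a,b):F(a,b)>zP^{-1/2}\|v(a)\|_\Sigma\}$. Put
\[
\xi_T^\circ=\big(X_1+Y,\ \sqrt{n/R}\,Y+\sqrt{n/P}\,X_2\big).
\]
Integrating out $X_2$ shows that $\beta_T(\eta^b)=\Pr(\xi_T^\circ\in A_T)$.

\medskip\noindent\textbf{Case (1): $\sqrt n\|\delta\|\to\infty$.} Here $nG_T\to\infty$ by Lemma \ref{l:diff}(ii). So the power tends to one by Theorem \ref{thm:rate}(i), whose proof does not use the present result. By Lemma \ref{l:rep}(i) and the identity
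\begin{equation}\label{eq:id}
u'J(\delta-u/2)=\tfrac12\|\delta\|_J^2-\tfrac12\|\delta-u\|_J^2,
\end{equation}
we have $F(\xi_T^\circ)=g'\delta+\frac12\|\delta\|_J^2+O_p(n^{-1/2}\|\delta\|)$. The threshold in $A_T$ is $O_p(n^{-1/2}\|\delta\|)$, and $g'\delta\ge0$. Hence $\beta_T(\eta^b)\to1$ as well.

\medskip\noindent\textbf{Case (2): $\sqrt n\|\delta\|$ is bounded, and either $\lim n/P>0$ or Assumption \ref{a:split}(b) holds.} Then $\xi_T^\circ\Rightarrow\xi$ for some $\xi$ with a density. By Assumption \ref{a:var},
\[
zP^{-1/2}\hat\Omega^{1/2}=zP^{-1/2}\|v\|_\Sigma+v'e_T,\qquad e_T=o_p(n^{-1/2}),
\]
where $e_T$ is a multiple of $v$. We absorb $e_T$, and the remainder in Lemma \ref{l:diff}(i), into the second argument of $F$. By Lemma \ref{l:rep}(ii), this gives the exact equality of events
\[
W_P(\alpha)=\{(\hat a_T,\hat b_T)\in A_T\},\qquad \hat b_T=\sqrt{n/R}\,Y_T+\sqrt{n/P}\,X_{2T}+o_p(1).
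\]
By Assumption \ref{a:clt}, $(\hat a_T,\hat b_T)\Rightarrow\xi$.

It remains to bound the complexity of $A_T$. Take a set $I$ of constraints of $\cE$ with linearly independent normals, and minimize the objective defining $\Pi$ subject to equality in these constraints only. The solution and its multipliers are affine in $a$. The solution equals $\Pi(g+R^{-1/2}a)$ on the polyhedron of those $a$ for which it is feasible and the multipliers are non-negative. By the Karush--Kuhn--Tucker conditions and Carath\'eodory's theorem, these polyhedra cover $\mathbb R^k$. On each of them $v(a)$ is affine and $F$ is quadratic, and $A_T$ is given by $F>0$ and $PF^2>z^2\|v(a)\|_\Sigma^2$. By Assumption \ref{a:space}, the total number of polynomials involved is bounded in $T$. Lemma \ref{l:unif}, applied to both $(\hat a_T,\hat b_T)$ and $\xi_T^\circ$, completes this case.

\medskip\noindent\textbf{Case (3): $\sqrt n\|\delta\|$ is bounded, $P/R\to\infty$, and Assumption \ref{a:split}(c) holds.} Pass to a subsequence with $\sqrt R\,\delta\to h$. For interior weights, $\Pi(a)=\eta^\star-J^{-1}a$ when $a$ is small. By Lemmas \ref{l:rep} and \ref{l:diff}(i) and by \eqref{eq:id}, both $2R\Delta_P$ and $2RF(\xi^\circ_T)$ converge in law to $\|h\|_J^2-\|X_1\|^2_{J^{-1}}$, which has no atoms. After multiplication by $R$, both rejection thresholds are $O_p(\sqrt{R/P})=o_p(1)$. The two probabilities therefore have the same limit.
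\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Since $g=0$ and $\Pi(a)=\eta^\star-J^{-1}a$ for small $a$, Lemma \ref{l:rep} gives $\sqrt R\,v\Rightarrow J^{-1}p$. Jointly with this, Lemma \ref{l:diff}(i) gives
\[
R\Delta_P\Rightarrow p'J^{-1}(Y+\sqrt c\,X_2+Jh-p/2)=\tfrac12p'J^{-1}q,
\]
and Assumption \ref{a:var} gives $(R\hat\Omega)^{1/2}\Rightarrow\|J^{-1}p\|_\Sigma$. As $p\ne0$ almost surely, the limit of $D_P$ follows. Given $(X_1,Y)$, this limit is normal with unit variance, and its mean is the ratio in \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(i) By Lemma \ref{l:diff}(ii), $\Delta_P=G_T\{1+o_p(1)\}$ and $\|\delta\|=O(\sqrt{G_T})$. By Lemma \ref{l:rep}, $\|v\|=O_p(\sqrt{G_T})$. Assumption \ref{a:var} then gives
\[
P^{-1/2}\hat\Omega^{1/2}=O_p(\sqrt{G_T/n})+o_p(G_T)=o_p(G_T).
\]

(ii) Here $\sqrt P\|\delta\|=O(1)$. By Lemma \ref{l:rep}(i), the argument of $\Phi$ in \eqref{eq:beta} is bounded in absolute value by $\Gamma=C(1+\|X_1\|+\|Y\|)$. Hence
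\[
\E[1\{U\neq0\}\Phi(-\Gamma)]\le\beta_T(\eta^b)\le\E\Phi(\Gamma)<1 .
\]
For interior weights $\Pr(U=0)\to0$, because $X_1+Y$ has a density. Now apply Theorem \ref{thm:power}.

(iii) Since $\sqrt P/n\to0$, Lemma \ref{l:diff}(ii) gives $\sqrt P\Delta_P=\sqrt P\,G_T\{1+o_p(1)\}+o_p(1)$. Compare this with $z\hat\Omega^{1/2}\to_pz\sqrt\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
(i) With $\delta=0$ and $Y=0$, the numerator in \eqref{eq:beta} is $g'U-\frac12\|U\|_J^2$. This is non-positive, because $\eta^\star-U\in\cE$. Hence $\beta_T(\eta^\star)\le\Phi(-z)=\alpha$.

(ii) Let $\Lambda$ be the ratio in \eqref{eq:local} at $h=0$, so that the limiting size is $\E\Phi(\Lambda-z)$. The stated condition says that $\Lambda\le0$ almost surely, and then the size is at most $\alpha$. Otherwise $\Pr(\Lambda>a)>0$ for some $a>0$. The size divided by $\alpha$ is then at least $\Pr(\Lambda>a)\Phi(a-z)/\Phi(-z)$, which diverges as $z\to\infty$.

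(iii) Let $I_t$ be Bernoulli$(1/2)$ and let $\nu_t$ and $\varepsilon_t$ be random signs, all independent. The predictors are $I_t$ and $\nu_t$. For $\sigma>0$ put
\[
y_t=1-\tfrac12I_t+\sigma\varepsilon_t,\qquad f_{1t}=\gamma+\tfrac32I_t,\qquad f_{2t}=I_t\nu_t,\qquad f_{3t}=-I_t\nu_t ,
\]
with weights $(\eta_1,\eta_2,1-\eta_1-\eta_2)$ on the simplex. Least squares gives $\gamma^\star=0$, with influence function $1-2I_t+\sigma\varepsilon_t$. At $\gamma=0$ let
\[
x_t=(f_{1t}-f_{3t},\,f_{2t}-f_{3t})'=I_t(\tfrac32+\nu_t,\,2\nu_t)'.
\]
The equally weighted forecast has error $1-I_t+\sigma\varepsilon_t$. Since $(1-I_t)x_t=0$, its score is $-2\sigma\varepsilon_tx_t$, which has mean zero. The matrix $J=2\E x_tx_t'$ is positive definite and free of $\sigma$. So equal weights are the unique optimum, and $\Sigma=2\sigma^2J$. Differentiating the mean score in $\gamma$ gives
\[
M=\tfrac23\E x_t-2\,\E(1-I_t)\,(1,0)'=(-\tfrac12,0)'.
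\]
The influence function of $X_{1T}+Y_T$ is $-2\sigma\varepsilon_tx_t+M(1-2I_t+\sigma\varepsilon_t)$. Its values span $\mathbb R^2$, so $X_1+Y$ has a density. The data are bounded and the loss is polynomial in $\theta$, so the remaining assumptions hold with $\hat\Omega$ the sample variance.

Now let $\sigma\to0$ in \eqref{eq:local} with $h=0$. The numerator converges in law to $\|M\|^2_{J^{-1}}\chi_1^2$, which is positive almost surely, while the denominator is $O_p(\sigma)$. The limiting size therefore tends to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
By Assumptions \ref{a:exp} and \ref{a:clt} for the full sample,
\[
\sqrt T\,\bar s_T(\eta^b,\tilde\gamma_T)\Rightarrow N\big(\lambda\sqrt{(1+c)/c}\,Jh,\ V\big).
\]
The acceptance region of the score test is a fixed ellipsoid. Hence
\begin{equation}\label{eq:sc}
-2\log\{1-\beta^{\rm sc}(\lambda)\}=\lambda^2\,\frac{1+c}{c}\,\|Jh\|^2_{V^{-1}}+O(\lambda).
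\end{equation}

(i) By Corollary \ref{cor:local}, $1-\beta(\lambda)\ge\Pr(p'J^{-1}q<0)$. Here $p$ and $q$ both have mean $\lambda Jh$, and their variances are $V$ and $\Xi$. Their joint covariance is non-singular, because $V$ and $\Sigma$ are non-singular and $X_2$ enters $q$ only. Apply Lemma \ref{l:ld} and divide by \eqref{eq:sc}.

(ii) For $k=1$, $D_P\Rightarrow\sgn(p)\,q/(2\sqrt{c\Sigma})$. Take $h>0$, by symmetry. Acceptance then requires $p\le0$ or $q\le2z\sqrt{c\Sigma}$. The Gaussian tail bound gives
\[
-2\log\{1-\beta(\lambda)\}\ge\lambda^2(Jh)^2/\max(V,\Xi)-O(\lambda),
\]
which matches (i).

(iii) If $M=0$, then $V=\Sigma$ and $\Xi=(1+4c)\Sigma$. Finally, $(1+c)(1+4c)-9c=(2c-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Functions written without an argument are evaluated at $\theta^\star$. We use the following weighted ergodic theorem. Let $Z_t$ be stationary, ergodic and integrable, and let $f_T$ converge weakly on $[r/2,1]$ to a continuous process. Then
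\begin{equation}\label{eq:erg}
T^{-1}\sum_{t=R+1}^Tf_T(t/T)(Z_t-\E Z_t)=o_p(1).
\end{equation}
To see this, replace $f_T$ by a step function on a fixed fine grid and apply the ergodic theorem on each cell. The error is at most the modulus of continuity of $f_T$ times $T^{-1}\sum_t|Z_t-\E Z_t|$.

\medskip\noindent\textbf{Step 1: the estimators.} Following Gordin (1969), write $\varphi_t=m_t+\zeta_{t-1}-\zeta_t$ with $\zeta_t=\sum_{j\ge1}\E(\varphi_{t+j}\mid\mathcal F_t)$. Then $m_t$ is a stationary, square-integrable martingale difference, and $\max_{t\le T}\|\zeta_t\|=o_p(\sqrt T)$. The normalized partial sums of $\varphi_t$ and $m_t$ therefore have the same Brownian limit (Billingsley, 1999, Theorem 18.3).

By the uniform ergodic theorem, averages of $\nabla\varphi_i$ over $i\le t$, taken along segments that shrink to $\theta^\star$, converge almost surely to $H$. The $\eta$-block of $H^{-1}\varphi_t$ is $J^{-1}\psi_t$. Expanding the estimating equations about $\theta^\star$ gives, jointly on $[r/2,1]$,
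\[
\sqrt T\,v_{\lfloor\tau T\rfloor+1}\Rightarrow w(\tau),\qquad \sqrt T\,M(\tilde\gamma_{\lfloor\tau T\rfloor}-\gamma^\star)\Rightarrow B_Y(\tau)/\tau .
\]
Expanding the equations for $\tilde\theta_t$ about $\tilde\theta_{t-1}$ instead gives $t(\tilde\theta_t-\tilde\theta_{t-1})=-\{H+o(1)\}^{-1}\varphi_t(\tilde\theta_{t-1})$ almost surely. Hence
\begin{equation}\label{eq:inc}
t(v_{t+1}-v_t)=J^{-1}\psi_t+o(1)\big(\|\varphi_t\|+\sup\nolimits_\theta\|\nabla\varphi_t(\theta)\|\big).
\end{equation}

\medskip\noindent\textbf{Step 2: the loss difference.} Expand $s_t$ about $\theta^\star$ in Assumption \ref{a:exp}(i). By continuity and domination of $\nabla s_t$,
\[
P\Delta_P=\sum_tv_t's_t+\sum_tv_t'\big\{\nabla_\gamma s_t\,(\tilde\gamma_{t-1}-\gamma^\star)+\nabla_\eta s_t\,(\delta-v_t/2)\big\}+o_p(1).
\]
By \eqref{eq:erg}, the second sum converges to the ordinary integral in $\mathcal D$. Let a superscript $s$ denote the block corresponding to $s_t$. Summation by parts gives
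\[
\sum_tv_t's_t=\sum_tv_t'm^s_t+\sum_t(v_{t+1}-v_t)'\zeta_t^s+o_p(1).
\]
By \eqref{eq:inc} and \eqref{eq:erg}, the last sum converges in probability to $\E(\psi_0'J^{-1}\zeta_0^s)\log(1/r)=\kappa\log(1/r)$.

For the martingale sum we use Theorem 2.2 of Kurtz and Protter (1991). It implies that, if adapted integrands and martingale integrators converge jointly in the Skorokhod topology, and the integrators have bounded expected quadratic variation, then the stochastic integrals converge jointly with them. Thus $\sum_tv_t'm_t^s\Rightarrow\int_r^1w'dB_X$, and the limit $\mathcal D$ follows.

\medskip\noindent\textbf{Step 3: parts (i) and (ii).} The limit of $D_P$ follows from the continuous mapping theorem. As $\|h\|\to\infty$, $\mathcal D=\frac12(1-r)\|h\|_J^2+O_p(\|h\|)$, while the denominator is $O_p(\|h\|)$. This proves (i).

If $M=0$, put $S(\tau)=\tau Jh+B_X(\tau)$, so that $w=J^{-1}S/\tau$. It\^o's formula for $\|S(\tau)\|^2_{J^{-1}}/(2\tau)$ gives
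\[
\mathcal D=\tfrac12p'J^{-1}q+\{\kappa-\tfrac12\operatorname{tr}(J^{-1}\Sigma)\}\log(1/r),
\]
where now $p=S(1)+S(r)/\sqrt r$ and $q=S(1)-S(r)/\sqrt r$. The pair $(p,q)$ has a non-singular covariance matrix. With $h$ replaced by $\lambda h$, $q$ has mean $\lambda(1-\sqrt r)Jh$ and variance $2(1-\sqrt r)\Sigma$. By Lemma \ref{l:ld},
\[
-2\log\{1-\beta(\lambda)\}\le\tfrac12(1-\sqrt r)\lambda^2\|Jh\|^2_{\Sigma^{-1}}+o(\lambda^2).
\]
On the present scale, the right side of \eqref{eq:sc} is $\lambda^2\|Jh\|^2_{\Sigma^{-1}}+O(\lambda)$. This proves (ii).
\end{proof}

\section{Proofs of Key Lemmas}\label{app:B}

\begin{proof}[Proof of Lemma \ref{l:rep}]
(i) The map $\Pi$ is Lipschitz with constant $1/\lambda_{\min}(J)$, and $\Pi(g)=\eta^\star$ by Assumption \ref{a:exp}(ii). This gives the first bound. Put $u=\Pi(g+a)-\eta^\star$. The objective vanishes at $\eta^\star$, so $(g+a)'u\le0$. Hence $0\le g'u\le\|a\|\|u\|$.

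(ii) Assumption \ref{a:cons} gives $\tilde\eta-\eta^\star=o_p(1)$. Choose $\epsilon_T\to0$ such that $\|\tilde\theta-\theta^\star\|<\epsilon_T$ with probability tending to one. Let $\rho_T=o_p(1)$ be the supremum in Assumption \ref{a:exp}(iv) for $m=R$. Put
\[
b=g+R^{-1/2}(X_{1T}+Y_T)+J(\tilde\eta-\eta^\star),\qquad \bar\rho=\rho_T\big(R^{-1/2}+\|\tilde\theta-\theta^\star\|\big).
\]
Let $\mathcal K$ be the tangent cone of $\cE$ at $\tilde\eta$. For $u\in\mathcal K$ and small $\tau>0$, the point $\tilde\eta+\tau u$ lies in $\cE$. On the event above, minimality of $\tilde\eta$ and Assumption \ref{a:exp}(i) give
\[
0\le\int_0^1u'\bar s_R(\tilde\eta+x\tau u,\tilde\gamma)\,dx\le u'b+\bar\rho\|u\|+O(\tau).
\]
Letting $\tau\to0$ yields $-u'b\le\bar\rho\|u\|$ on $\mathcal K$.

Let $e$ be the Euclidean projection of $-b$ on $\mathcal K$. Then $(b+e)'u\ge0$ for all $u\in\mathcal K$, and $\|e\|^2=-b'e$. The first property is the optimality condition for
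\[
\tilde\eta=\Pi\big(g+R^{-1/2}(X_{1T}+Y_T)+e\big).
\]
The second gives $\|e\|\le\bar\rho$. By part (i), $\|\tilde\eta-\eta^\star\|\le O_p(R^{-1/2})+o_p(\|\tilde\eta-\eta^\star\|)$. Hence $\tilde\eta-\eta^\star=O_p(R^{-1/2})$ and $e=o_p(R^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:diff}]
(i) We have $\Delta_P=\int_0^1v'\bar s_P(\tilde\eta+\tau v,\tilde\gamma)\,d\tau$. The segment of integration lies within $\|\delta\|+O_p(R^{-1/2})$ of $\theta^\star$, and the $\eta$-coordinate of its midpoint is $\eta^\star+\delta-v/2$. Apply Assumption \ref{a:exp}(iv).

(ii) Suppose that $G_T/\|\delta\|^2\to0$ along some subsequence of benchmarks. Then $G_T\to0$, since $\cE$ has bounded diameter. So $\delta\to0$ by Assumption \ref{a:cons}, which contradicts Assumption \ref{a:exp}(ii). This proves the first claim.

Let $\rho_T=o_p(1)$ be the larger of the two suprema in Assumption \ref{a:cons}. Then $\cL(\tilde\eta,\gamma^\star)-\cL(\theta^\star)\le2\rho_T$, and so $|\Delta_P-G_T|\le4\rho_T$ for every benchmark. Choose $\epsilon_T\to0$ so slowly that $\rho_T=o_p(\inf_{\|\delta\|\ge\epsilon_T}G_T)$. The expansion then holds for $\|\delta\|\ge\epsilon_T$. For $\|\delta\|<\epsilon_T$, part (i), identity \eqref{eq:id} and Lemma \ref{l:rep} give
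\[
\Delta_P=g'\delta+\tfrac12\|\delta\|_J^2+O_p(n^{-1}+n^{-1/2}\|\delta\|)+o_p(\|\delta\|^2).
\]
Conclude by Assumption \ref{a:exp}(ii) and $\|\delta\|^2\le CG_T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:unif}]
Take any sequence $A_T\in\mathcal A$, and scale each non-zero defining polynomial so that its coefficient vector has unit norm. Along a subsequence, the admitted sign patterns are constant, and each polynomial is either always zero or converges to a non-zero polynomial. Let $A$ be the set defined by the limits. The zero sets of the non-zero limits have Lebesgue measure zero. For $x$ outside these sets, $x_T\to x$ implies $1_{A_T}(x_T)\to1_A(x)$. By the Skorokhod representation and bounded convergence, both $\Pr(\xi_T\in A_T)$ and $\Pr(\xi\in A_T)$ tend to $\Pr(\xi\in A)$. The same argument applies within any subsequence, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ld}]
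Let $\mathcal V$ be the covariance matrix and put $\mu=(\mu_p,\mu_q)$. Take $x=(x_p,x_q)$ with $x_p'J^{-1}x_q<0$. For large $\lambda$, the unit ball around $\lambda x$ lies in the event. This ball has probability $\exp\{-\frac12\lambda^2\|x-\mu\|^2_{\mathcal V^{-1}}+O(\lambda)\}$. The closure of the set of such $x$ contains the subspaces $\{x_p=0\}$ and $\{x_q=0\}$. The minima of $\|x-\mu\|^2_{\mathcal V^{-1}}$ over these subspaces are $\|\mu_p\|^2_{V_p^{-1}}$ and $\|\mu_q\|^2_{V_q^{-1}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:hac}]
For a sequence $x=(x_t)$, let $N(x)^2$ be the variance estimator applied to $x$. Then $N$ is a seminorm, and $N(x)^2\le\|K\|_{\rm op}P^{-1}\sum_tx_t^2$. Write $d_t=v's_t(\theta^\star)+e_t$. By hypothesis, $N(v's(\theta^\star))=\|v\|_\Sigma+o_p(\|v\|)$.

By Lemma \ref{l:rep}, with arbitrarily high probability the segment from $\tilde\theta$ to $(\eta^b,\tilde\gamma)$ lies within $\rho=\|\delta\|+Cn^{-1/2}$ of $\theta^\star$. Assumption \ref{a:exp}(i) and Markov's inequality then give $P^{-1}\sum_te_t^2\le\|v\|^2O_p(\rho^a)$. Therefore
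\[
N(e)\le\|v\|\,o_p\{(\sqrt n\rho)^{a/2}\}=\|v\|\,o_p(1+\sqrt n\|\delta\|),
\]
and the triangle inequality for $N$ completes the proof.
\end{proof}

\end{document}
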